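\documentclass[journal,draftcls,onecolumn,12pt,twoside]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rk}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bI}{\mathbf{I}_m}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bSig}{\boldsymbol{\Sigma}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}_{\mathcal{A}}}
\newcommand{\dd}{{\rm d}}
\newcommand{\rng}{\substack{i=1,\ldots,\alpha+1\\ j=2,\ldots,\alpha+1}}

\begin{document}

\title{Eigenvalue Based Detection in Colored Noise:\\
A Short Derivation of the Exact C.D.F.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A signal in colored noise of unknown covariance can be detected with the
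largest generalized eigenvalue of two $m\times m$ sample covariance matrices,
built from $p$ signal-plus-noise samples and $n$ noise-only samples. Chamain,
Dharmawansa, Atapattu, and Tellambura expressed the cumulative distribution
function (c.d.f.) of this statistic as a determinant of order $n-m+1$. We give
a short and elementary proof of their formula for all $n,p\geq m$ and all
signal strengths. The proof takes place under the null hypothesis. There, the
likelihood ratio and a reciprocal characteristic polynomial turn out to be
exponentials of the same quadratic form, evaluated at two different random
vectors. The c.d.f. therefore follows from one determinant by rescaling the
coefficients of a power series. The non-null eigenvalue density,
hypergeometric functions of matrix arguments, unitary group integrals,
Selberg's integral, and confluent limits are not needed.
\end{abstract}

\section{Introduction}

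Many detectors in radar, array processing, and cognitive radio decide whether
a signal is present by examining the eigenvalues of a sample covariance
matrix. When the noise is colored and its covariance is unknown, this matrix
is first whitened with an estimate obtained from noise-only samples
\cite{NS}. The largest eigenvalue of the resulting $F$-matrix is Roy's largest
root \cite{JN}. Its distribution under a rank-one alternative determines the
receiver operating characteristics (ROC) of the detector.

High dimensional limits of this problem have been studied in \cite{NS,WY}, and
small noise approximations in \cite{JN}. The exact null distribution is
available as a hypergeometric function of a matrix argument \cite{DK}. For
complex data under the alternative, Chamain \emph{et al.}
\cite[Theorem 6]{CDAT} obtained the c.d.f. as a determinant whose order
depends only on the excess $n-m$ of noise-only samples over the dimension.
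That theorem is the main result of \cite{CDAT} and the starting point of its
ROC and asymptotic analyses.

The derivation in \cite{CDAT} has several stages. It begins with the non-null
joint eigenvalue density of James \cite{James}, and simplifies the unitary
group integral therein with a contour integral formula. It then applies a
Selberg-type formula of Mehta \cite{Mehta} and resolves a $0/0$ limit by
Khatri's method. Finally, it evaluates the remaining integral from a table as
a ${}_3F_2$ function, which has to be resummed past the poles of a gamma
function. The later treatment of the sample deficient case \cite{DAES1} also
relies on a non-null density, a contour integral, and Mehta's technique. For
non-central $F$-matrices, \cite{DAES2} passes through the non-null density and
a confluent limit to reach a determinant of order $m$.

In this paper, we prove the theorem of \cite{CDAT} without these stages. We
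write the c.d.f. as a null expectation of $\exp(z\,\ba^\dagger\bX\ba)$, where
$\bX$ is unitarily invariant and the random vector $\ba$ is independent of
$\bX$. Only the length of $\ba$ matters in such an expectation. Hence we may
exchange $\ba$ for a standard Gaussian vector, at the price of a known factor
in each Taylor coefficient. The Gaussian average is a reciprocal
characteristic polynomial, whose null expectation follows from column
operations on one determinant. No constant is tracked along the way, since the
only one that matters is fixed at the end by the total probability.

The ingredients have precedents. Mo \cite{Mo} and Dharmawansa and Johnstone
\cite{DJ} used the Taylor coefficients of a reciprocal characteristic
polynomial, through zonal polynomials, to simplify rank-one joint densities.
Our Lemma~\ref{lem:transfer} is a probabilistic counterpart of that idea,
applied directly to the c.d.f. Lemma~\ref{lem:det} is a confluent case of the
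known formulas for ratios of characteristic polynomials \cite{FS,BDS}. We
prove it directly, by absorbing the polynomial factors into a Vandermonde
determinant as in \cite{BH} and integrating column by column as in
Andr\'eief's identity. Our contribution is the short route to the theorem that
these ideas provide when combined with a change of measure.

Section II sets up the detection problem. Section III states the two lemmas
and the c.d.f., and Section IV translates the latter into the ROC. Section V
concludes the paper. The three appendices contain the complete proof.

Our notation is as follows. We write $(\cdot)^\dagger$ for the conjugate
transpose, $\mathrm{etr}(\cdot)$ for $\exp(\mathrm{tr}(\cdot))$, and
$(a)_r=a(a+1)\cdots(a+r-1)$, with $(a)_0=1$. Inequalities between Hermitian
matrices refer to the positive semi-definite order. The Vandermonde
determinant is $\Delta_m(\bx)=\prod_{i<j}(x_j-x_i)$, and
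$\det[a_i\;\;b_{i,j}]$ is the determinant with first column $(a_i)$ and
further columns $(b_{i,j})$, $j\geq2$. The symbol $\doteq$ means equality up
to a nonzero factor that depends \emph{only on $m$, $n$, and $p$}.

\section{Problem Formulation}

A receiver observes $p$ independent copies of
$\mathbf{y}=\sqrt{\rho}\,\mathbf{h}\xi+\mathbf{n}\in\mathbb{C}^m$, where
$\xi\sim\mathcal{CN}(0,1)$ and
$\mathbf{n}\sim\mathcal{CN}_m(\mathbf{0},\mathbf{R})$ are independent and
$\mathbf{R}>\mathbf{0}$ is unknown. It also has $n$ further independent copies
of the noise alone, with $n,p\geq m$. Let $\widehat{\mathbf{S}}$ and
$\widehat{\mathbf{R}}$ be the respective sample covariance matrices. To test
$\mathcal{H}_0:\rho=0$ against $\mathcal{H}_1:\rho>0$, the receiver compares
the largest eigenvalue of $\widehat{\mathbf{R}}^{-1}\widehat{\mathbf{S}}$ with
a threshold $\mu_{\rm th}$.

Multiplying all samples by $\mathbf{R}^{-1/2}$ leaves this statistic
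unchanged. Therefore, it equals $(n/p)\lambda_{\max}$, where $\lambda_{\max}$
is the largest eigenvalue of $\bW_1\bW_2^{-1}$ for independent complex Wishart
matrices
\begin{equation}\label{model}
\bW_1\sim\mathcal{CW}_m(p,\bI+\eta\bv\bv^\dagger),\qquad
\bW_2\sim\mathcal{CW}_m(n,\bI).
\end{equation}
Here $\|\bv\|=1$, and $\eta=\rho\,\mathbf{h}^\dagger\mathbf{R}^{-1}\mathbf{h}\geq0$
is the signal-to-noise ratio. We seek
$F^{(\alpha)}_{\lambda_{\max}}(t;\eta)=\Pr(\lambda_{\max}\leq t)$ for $t>0$,
and use the abbreviations
\begin{equation}\label{abbr}
\alpha=n-m,\qquad \beta=p-m,\qquad s=1+\frac1t,\qquad
z=\frac{\eta}{(1+\eta)s}\in[0,1).
\end{equation}

\section{C.D.F. of the Maximum Eigenvalue}

We first collect the textbook facts on which the proof rests.

\subsection{Preliminaries}

\begin{defn}
For $p\geq m$, $\mathcal{CW}_m(p,\bSig)$ is the law of
$\sum_{k=1}^p\mathbf{y}_k\mathbf{y}_k^\dagger$ with independent
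$\mathbf{y}_k\sim\mathcal{CN}_m(\mathbf{0},\bSig)$. Its density at
$\bW>\mathbf{0}$ is, up to a factor depending only on $m$ and $p$
\cite{James},
\begin{equation}\label{wishart}
(\det\bSig)^{-p}(\det\bW)^{p-m}\,\mathrm{etr}(-\bSig^{-1}\bW).
\end{equation}
\end{defn}

We use two standard Jacobians for $m\times m$ Hermitian matrices
\cite[Chs. 1 and 3]{Forrester}. The map
$\bX\mapsto\mathbf{A}\bX\mathbf{A}^\dagger$ has Jacobian
$|\det\mathbf{A}|^{2m}$. Moreover, if the density of $\bX$ is a symmetric
function $f(\bx)$ of its eigenvalues, then the unordered eigenvalues have
density $\doteq f(\bx)\Delta_m^2(\bx)$.

\begin{defn}
Let $P_k^{(a,b)}$ denote the Jacobi polynomial of degree $k$, with
$P_k^{(a,b)}=0$ for $k<0$. For $k\geq0$, we put
\[
q_k(x)=P_k^{(0,\beta)}(2x-1),\qquad\text{and we write}\qquad
\langle f,g\rangle=\int_0^1x^\beta f(x)g(x)\,\dd x .
\]
\end{defn}

The Rodrigues and differentiation formulas
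\cite[eqs. (4.3.1), (4.21.7)]{Szego} read
\begin{align}
x^\beta q_k(x)&=\frac{(-1)^k}{k!}\frac{\dd^k}{\dd x^k}
\left[x^{k+\beta}(1-x)^k\right],\label{rodrigues}\\
q_k^{(j)}(x)&=(k+\beta+1)_j\,P_{k-j}^{(j,\beta+j)}(2x-1),\label{deriv}
\end{align}
and $P_k^{(a,b)}(1)=\binom{k+a}{k}$. By (\ref{rodrigues}) and $k$ integrations
by parts, $\langle q_k,x^\ell\rangle=0$ for $0\leq\ell<k$, whereas
\begin{equation}\label{moment}
\langle q_k,x^\ell\rangle=\binom{\ell}{k}\int_0^1x^{\ell+\beta}(1-x)^k\,\dd x
=\frac{\ell!\,(\ell+\beta)!}{(\ell-k)!\,(\ell+k+\beta+1)!},\qquad \ell\geq k.
\end{equation}

\subsection{Finite Dimensional Analysis of the C.D.F.}

Fix $t>0$, and let $\E_0$ denote expectation in the model (\ref{model}) with
$\eta=0$. Define
\[
\bW=\bW_1+\bW_2,\qquad \bX=s\,\bW^{-1/2}\bW_1\bW^{-1/2}.
\]
The event of interest is then
\[
\mathcal{A}=\{\lambda_{\max}\leq t\}=\{\bW_1\leq t\bW_2\}=\{\bX\leq\bI\}.
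\]
Substitute $\bW_1=\mathbf{A}\bX\mathbf{A}^\dagger$ and
$\bW_2=\mathbf{A}(s\bI-\bX)\mathbf{A}^\dagger$, where
$\mathbf{A}=(\bW/s)^{1/2}$, into (\ref{wishart}). This shows that the null
density of $(\bW,\bX)$ on $\bW>\mathbf{0}$, $\mathbf{0}<\bX<s\bI$ is
\begin{equation}\label{null}
\doteq(\det\bW)^{\alpha+\beta+m}\,\mathrm{etr}(-\bW)\times
s^{-m(\alpha+\beta+m)}(\det\bX)^\beta\det(s\bI-\bX)^\alpha .
\end{equation}
Thus, under the null, $\bX$ is independent of $\bW$ and its law is invariant
under unitary conjugation. The central object of the proof is the null average
\begin{equation}\label{Gdef}
G(\zeta)=\E_0\left[\frac{\one}{\det(\bI-\zeta\bX)}\right]
=\sum_{r=0}^\infty g_r\zeta^r,\qquad 0\leq\zeta<1,
\end{equation}
where $\one$ is the indicator of $\mathcal{A}$. The first lemma shows that $G$
determines the c.d.f. under every rank-one alternative.

\begin{lem}\label{lem:transfer}
For all $\eta\geq0$,
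\begin{equation}\label{transfer}
F^{(\alpha)}_{\lambda_{\max}}(t;\eta)
=\frac{1}{(1+\eta)^p}\sum_{r=0}^\infty\frac{(n+p)_r}{(m)_r}\,g_r\,z^r .
\end{equation}
\end{lem}
{\it Proof}: See Appendix \ref{app:transfer}.

The second lemma evaluates $G$.

\begin{lem}\label{lem:det}
For $0\leq\zeta<1$,
\begin{equation}\label{Gdet}
G(\zeta)\doteq s^{-m(\alpha+\beta+m)}
\det\left[\left\langle q_{m+i-2},\frac{x^{m-1}}{1-\zeta x}\right\rangle
\quad q_{m+i-2}^{(j-2)}(s)\right]_{\rng}.
\end{equation}
\end{lem}
{\it Proof}: See Appendix \ref{app:det}.

Since $\zeta$ occurs only in the first column of (\ref{Gdet}), the rescaling
in (\ref{transfer}) acts on that column alone. This gives the theorem of
Chamain \emph{et al.}

\begin{thm}[{\cite[Theorem 6 and Remark 7]{CDAT}}]\label{thm:main}
In the model (\ref{model}), for all $n,p\geq m$, $\eta\geq0$, and $t>0$,
\begin{equation}\label{cdf}
F^{(\alpha)}_{\lambda_{\max}}(t;\eta)
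=\frac{\mathcal{K}(m,p,\alpha)}{(p-1)!\,(1+\eta)^p}
\left(\frac{t}{1+t}\right)^{m(\alpha+\beta+m)}
\det\left[\Phi_i(t,\eta)\quad\Psi_{i,j}(t)\right]_{\rng},
\end{equation}
where
\begin{align}
\Psi_{i,j}(t)&=(m+i+\beta-1)_{j-2}\,
P_{m+i-j}^{(j-2,\beta+j-2)}\left(\frac2t+1\right),\nonumber\\
\Phi_i(t,\eta)&=\mathcal{Q}_i\,z^{i-1}\,
{}_2F_1(p+i-1,\,n+p+i-1;\,p+m+2i-2;\,z)\label{phi1}\\
&=\mathcal{Q}_i\sum_{k=0}^{\alpha-i+1}\binom{\alpha-i+1}{k}
\frac{(p+i-1)_k}{(p+m+2i-2)_k}\,
\frac{(\eta t)^{k+i-1}\left((1+\eta)(1+t)\right)^{p}}
{(1+\eta+t)^{p+k+i-1}},\label{phi2}
\end{align}
with $z=\eta t/((1+\eta)(1+t))$ as in (\ref{abbr}), and
\[
\mathcal{Q}_i=\frac{(n+p+i-2)!\,(p+i-2)!}{(p+m+2i-3)!},\qquad
\mathcal{K}(m,p,\alpha)=\prod_{j=0}^{\alpha-1}\frac{(p+m+j-1)!}{(p+m+2j)!}.
\]
\end{thm}
{\it Proof}: See Appendix \ref{app:main}.

\begin{rk}
The form (\ref{phi1}) is exactly the one derived in \cite{CDAT}. The
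equivalent finite sum has two misprints in the arXiv version of \cite{CDAT}:
it shows $(\alpha-i+2)!$ for $(\alpha-i+1)!$, and $((1+\eta)(1+t))^{p+k}$ for
$((1+\eta)(1+t))^{p}$. With that sum, the null c.d.f. would tend to $\alpha+1$
as $t\to\infty$. Both are corrected in (\ref{phi2}). As a check, for $m=p=1$
and $n=2$, (\ref{cdf}) and (\ref{phi2}) give
$1-(1+\eta)^2/(1+\eta+t)^2$, which is the probability that an exponential
variable of mean $1+\eta$ is at most $t$ times an independent
$\mathrm{Gamma}(2,1)$ variable.
\end{rk}

The case $n=m$, also recorded in \cite{CDAT}, is particularly simple.

\begin{cor}\label{cor:zero}
If $\alpha=0$, then
\[
F^{(0)}_{\lambda_{\max}}(t;\eta)=\left(\frac{t}{1+t}\right)^{mp}
\left(1+\frac{\eta}{1+t}\right)^{-p}.
\]
\end{cor}
{\it Proof}: The determinant in (\ref{cdf}) is the single entry $\Phi_1$, and
the sum (\ref{phi2}) has one term, with $\mathcal{Q}_1=(p-1)!$.

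\section{ROC of the Maximum Eigenvalue}

With $t=p\mu_{\rm th}/n$, the detection and false alarm probabilities are
\[
P_D=1-F^{(\alpha)}_{\lambda_{\max}}(t;\eta),\qquad
P_F=1-F^{(\alpha)}_{\lambda_{\max}}(t;0).
\]
Theorem \ref{thm:main} supplies both, so the ROC is traced by varying $t$. For
$n=m$, Corollary \ref{cor:zero} gives $t/(1+t)=(1-P_F)^{1/(mp)}$, and we
recover the explicit profile of \cite{CDAT},
\[
P_D=1-\frac{1-P_F}{\left(1+\eta-\eta(1-P_F)^{1/(mp)}\right)^p}.
\]

\section{Conclusion}

We have rederived the exact c.d.f. of Roy's largest root under a complex
rank-one alternative from the Wishart density, two standard Jacobians, and
basic identities for Jacobi polynomials. The argument also explains the shape
of the formula. The $\alpha$ columns $\Psi_{i,j}$ come from the factor
$\det(s\bI-\bX)^\alpha$ in the null density. The column $\Phi_i$ comes from a
reciprocal characteristic polynomial, and the constant $\mathcal{K}$ from a
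Vandermonde determinant.

\appendices

\section{Proof of the Reduction to the Null Hypothesis}\label{app:transfer}

Put $\mu_r=\E_0[\one(\bv^\dagger\bX\bv)^r]$. The event $\mathcal{A}$ and the
null law of $\bX$ are unitarily invariant, so
$\E_0[\one(\ba^\dagger\bX\ba)^r]=\mu_r\|\ba\|^{2r}$ for every fixed
$\ba\in\mathbb{C}^m$. Now let $\ba$ be random and independent of $\bX$, and
suppose that $\|\ba\|^2$ is a sum of $d$ independent unit exponential
variables, so that its $r$th moment is $(d)_r$. Expanding the exponential into
nonnegative terms, we obtain
\begin{equation}\label{key}
\E_0\left[\one\,e^{\zeta\ba^\dagger\bX\ba}\right]
=\sum_{r=0}^\infty(d)_r\,\mu_r\frac{\zeta^r}{r!},\qquad 0\leq\zeta<1 .
\end{equation}
We apply (\ref{key}) twice.

First, take $\ba\sim\mathcal{CN}_m(\mathbf{0},\bI)$, for which $d=m$. On
$\mathcal{A}$, the Gaussian average of $e^{\zeta\ba^\dagger\bX\ba}$ is
$1/\det(\bI-\zeta\bX)$. Hence the left side of (\ref{key}) is $G(\zeta)$, and
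$g_r=(m)_r\,\mu_r/r!$.

Second, take $\ba=\bW^{1/2}\bv$, which is independent of $\bX$ by
(\ref{null}). Under the null, $\|\ba\|^2=\bv^\dagger\bW\bv$ is the sum of the
squared moduli of $n+p$ independent $\mathcal{CN}(0,1)$ variables, so $d=n+p$.
Since $(\bI+\eta\bv\bv^\dagger)^{-1}=\bI-\frac{\eta}{1+\eta}\bv\bv^\dagger$,
(\ref{wishart}) shows that the likelihood ratio of (\ref{model}) with respect
to the null is
\[
(1+\eta)^{-p}\exp\left(\frac{\eta}{1+\eta}\bv^\dagger\bW_1\bv\right)
=(1+\eta)^{-p}e^{z\,\ba^\dagger\bX\ba}.
\]
Therefore, at $\zeta=z$, the left side of (\ref{key}) is
$(1+\eta)^pF^{(\alpha)}_{\lambda_{\max}}(t;\eta)$. Substituting
$\mu_r/r!=g_r/(m)_r$ on the right side yields (\ref{transfer}).

\section{Proof of the Determinant for the Null Average}\label{app:det}

Passing to the eigenvalues of $\bX$ in (\ref{null}), we have
\begin{equation}\label{Gint}
G(\zeta)\doteq s^{-m(\alpha+\beta+m)}\int_{[0,1]^m}\Delta_m^2(\bx)
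\prod_{j=1}^m\frac{x_j^\beta(s-x_j)^\alpha}{1-\zeta x_j}\,\dd\bx .
\end{equation}
Let $\bq=(q_0,\ldots,q_{n-1})^T$. Then
\begin{equation}\label{vand}
\Delta_m(\bx)\prod_{j=1}^m(s-x_j)^\alpha\doteq
\det\left[\bq(x_1),\ldots,\bq(x_m),\bq(s),\bq'(s),\ldots,
\bq^{(\alpha-1)}(s)\right].
\end{equation}
Indeed, row operations replace each $q_k(x)$ by $(x-s)^k$, at the cost of the
leading coefficient of $q_k$. The last $\alpha$ columns then become nonzero
constant multiples of the first $\alpha$ coordinate vectors. The complementary
minor is
$\det[(x_j-s)^{\alpha+i-1}]_{i,j=1,\ldots,m}=\Delta_m(\bx)\prod_j(x_j-s)^\alpha$.

Insert (\ref{vand}) into (\ref{Gint}), and expand the remaining factor
$\Delta_m(\bx)$ into its $m!$ signed monomials. Since (\ref{vand}) is
alternating in $\bx$, each of them contributes the same amount as
$\prod_jx_j^{j-1}$. We may now integrate $x_j$ inside the $j$th column to
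obtain
\[
G(\zeta)\doteq s^{-m(\alpha+\beta+m)}
\det\left[\mathbf{c}_1,\ldots,\mathbf{c}_m,\bq(s),\ldots,
\bq^{(\alpha-1)}(s)\right],\qquad
\mathbf{c}_j=\left\langle\bq,\frac{x^{j-1}}{1-\zeta x}\right\rangle .
\]
For $j=1,\ldots,m-1$ in turn, replace $\mathbf{c}_j$ by
$\mathbf{c}_j-\zeta\mathbf{c}_{j+1}=\langle\bq,x^{j-1}\rangle$. By
(\ref{moment}), the $j$th entry of this column is a nonzero constant, and all
later entries vanish. The first $m-1$ rows and columns therefore split off as
a constant factor. The rows that remain are those of $q_{m-1},\ldots,q_{n-1}$,
which gives (\ref{Gdet}).

\section{Proof of the C.D.F. of the Maximum Eigenvalue}\label{app:main}

By (\ref{deriv}), $q_{m+i-2}^{(j-2)}(s)=\Psi_{i,j}(t)$. The coefficient of
$\zeta^r$ in the first column of (\ref{Gdet}) is
$\langle q_{m+i-2},x^{m+r-1}\rangle$, and
$(n+p)_r/(m)_r\doteq(n+p+r-1)!/(m+r-1)!$. Hence, by (\ref{moment}), the
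rescaling in Lemma \ref{lem:transfer} turns this column into
\[
\sum_{r=0}^\infty\frac{(n+p+r-1)!}{(m+r-1)!}
\langle q_{m+i-2},x^{m+r-1}\rangle z^r
=\sum_{r=i-1}^\infty\frac{(n+p+r-1)!\,(p+r-1)!}{(r-i+1)!\,(p+m+r+i-2)!}\,z^r .
\]
With $r=i-1+k$, this is term by term the Gauss series (\ref{phi1}), which
converges because $0\leq z<1$. Consequently,
\begin{equation}\label{uptoC}
F^{(\alpha)}_{\lambda_{\max}}(t;\eta)=C\,(1+\eta)^{-p}s^{-m(\alpha+\beta+m)}
\det\left[\Phi_i(t,\eta)\quad\Psi_{i,j}(t)\right]_{\rng},
\end{equation}
where $C$ depends only on $m$, $n$, and $p$.

To find $C$, set $\eta=0$ and let $t\to\infty$, so that $s\to1$. The first
column is $(\mathcal{Q}_1,0,\ldots,0)^T$, and (\ref{uptoC}) becomes
$1=C\mathcal{Q}_1\det[q_{m+i}^{(j)}(1)]_{i,j=0,\ldots,\alpha-1}$. Put
$\nu_k=k(k+\beta+1)$, so that $\nu_k-\nu_\ell=(k-\ell)(k+\ell+\beta+1)$. By
(\ref{deriv}),
\[
q_k^{(j)}(1)=\binom{k}{j}(k+\beta+1)_j
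=\frac{1}{j!}\prod_{\ell=0}^{j-1}(\nu_k-\nu_\ell),
\]
which is a polynomial of degree $j$ in $\nu_k$ with leading coefficient
$1/j!$. The determinant is thus of Vandermonde type, and equals
\[
\prod_{j=0}^{\alpha-1}\frac{1}{j!}\prod_{i=0}^{j-1}(\nu_{m+j}-\nu_{m+i})
=\prod_{j=0}^{\alpha-1}\prod_{i=0}^{j-1}(p+m+i+j+1)
=\prod_{j=0}^{\alpha-1}\frac{(p+m+2j)!}{(p+m+j)!}.
\]
Since $\mathcal{Q}_1=(p-1)!\prod_{j=0}^{\alpha-1}(p+m+j)$, we obtain
$C=\mathcal{K}(m,p,\alpha)/(p-1)!$. This proves (\ref{cdf}) with $\Phi_i$
given by (\ref{phi1}).

Finally, as in \cite{CDAT}, the finite form (\ref{phi2}) is Pfaff's
transformation \cite[eq. 15.3.4]{AS},
\[
{}_2F_1(a,b;c;z)=(1-z)^{-a}\,{}_2F_1\left(a,c-b;c;\frac{z}{z-1}\right),
\]
applied to (\ref{phi1}). Here $c-b=-(\alpha-i+1)$, so the series terminates,
while $1-z=(1+\eta+t)/((1+\eta)(1+t))$ and $z/(1-z)=\eta t/(1+\eta+t)$. This
completes the proof.

\end{document}
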